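\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\NA}{NA}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Operators from $L_1(\mu)$ into $C^*$-algebras]{The Bishop-Phelps-Bollob\'as theorem for operators from $L_1(\mu)$ into $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B20; Secondary 46B04, 46L05, 46L10}
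\keywords{Norm-attaining operators, Bishop-Phelps-Bollob\'as theorem, von Neumann algebra, $C^*$-algebra, martingale.}

\begin{abstract}
We prove the Bishop-Phelps-Bollob\'as theorem for operators from any $L_1(\mu)$ into any von Neumann algebra, with a modulus of order $\eps^3$. This order is optimal for every noncommutative algebra. For a separable $C^*$-algebra $A$ and a measure $\mu$ which is not purely atomic, we show that the theorem holds for $\mathcal{L}(L_1(\mu),A)$ if and only if the norm-attaining operators are dense, and that this happens exactly when $A$ has an essential ideal of compact operators. Finally, we construct measures $\mu$ and $\nu$ for which the norm-attaining operators from $L_1(\mu)$ into $L_\infty(\nu)$ are not dense.
\end{abstract}

\maketitle

\section{Introduction}

Bishop and Phelps \cite{BP} proved that the norm-attaining functionals are dense in the dual of every Banach space. Bollob\'as \cite{Bol} added that a point where the norm is almost attained can be approximated at the same time. Lindenstrauss \cite{Lin} showed that density may fail for operators, and the basic problem since then has been to decide for which pairs of spaces it survives.

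All spaces in this paper are complex. We write $B_X$ and $S_X$ for the unit ball and the unit sphere of $X$, $\mathcal{L}(X,Y)$ for the space of bounded operators from $X$ into $Y$, and $\NA(X,Y)$ for the set of those which attain their norm. The operator version of Bollob\'as' theorem is due to Acosta, Aron, Garc\'ia and Maestre \cite{AAGM}.

\begin{definition}
The pair $(X,Y)$ has the \emph{Bishop-Phelps-Bollob\'as property} (\emph{BPBp}) with function $\eta:(0,1)\to(0,\infty)$ if, whenever $0<\eps<1$, $T\in S_{\mathcal{L}(X,Y)}$ and $f\in S_X$ satisfy $\|Tf\|>1-\eta(\eps)$, there are $S\in S_{\mathcal{L}(X,Y)}$ and $g\in S_X$ with
\[
\|Sg\|=1,\qquad \|S-T\|<\eps,\qquad \|g-f\|<\eps.
\]
\end{definition}

The study of the domain $L_1(\mu)$ goes back to Uhl \cite{Uhl}, who proved density for ranges with the Radon-Nikod\'ym property. For such ranges and $\sigma$-finite $\mu$, Choi and Kim \cite{CK} reduced the BPBp to the case of $\ell_1$. Without the Radon-Nikod\'ym property, two classical ranges behave in opposite ways.

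On the positive side, $\NA(L_1(\mu),L_\infty(\nu))$ is dense when $\nu$ is localizable \cite{FP,PS}. This was strengthened to the BPBp by Aron, Choi, Garc\'ia and Maestre \cite{ACGM} for $L_\infty[0,1]$, and by Choi, Kim, Lee and Mart\'in \cite{CKLM} for all localizable $\nu$, with $\eta(\eps)=(\eps/10)^8$. Recently Amrutam, Dey, Liu and Monika \cite{ADLM} obtained $\eta(\eps)=\eps^2/2$ for every domain and every range $C(K)$ with $K$ extremally disconnected. Their proof uses the injectivity of such a $C(K)$ as a Banach space, a property which no noncommutative $C^*$-algebra has.

On the negative side, Schachermayer \cite{Sch} answered a question of Johnson and Wolfe \cite{JW} by showing that $\NA(L_1[0,1],C[0,1])$ is not dense; see also \cite{JW2}. Positive results for special classes of operators into $C(K)$ appear in \cite{Iwa,CKLM}, and \cite{CKLM} asks when the pair $(L_1(\mu),C(K))$ has the BPBp.

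Both ranges are commutative $C^*$-algebras, the first a dual space and the second separable. We settle the problem for all $C^*$-algebras of either kind. Recall that a nonzero projection $p$ in a $C^*$-algebra $A$ is \emph{minimal} if $pAp=\mathbb{C}p$. The \emph{socle} $\soc(A)$ is the closed ideal generated by the minimal projections; it is a $c_0$-sum of algebras of compact operators. An ideal is \emph{essential} if it has nonzero intersection with every nonzero closed ideal. Our results can be summarized as follows.

\begin{theorem}\label{thm:summary}
Let $\mu$ be a measure and let $A$ be a $C^*$-algebra.
\begin{itemize}
\item[(1)] If $A$ is a von Neumann algebra, then $(L_1(\mu),A)$ has the BPBp with $\eta(\eps)=(\eps/5)^3$. The exponent $3$ is optimal whenever $A$ is noncommutative and $\dim L_1(\mu)\geq2$.
\item[(2)] If $A$ is separable and $\mu$ is not purely atomic, then $(L_1(\mu),A)$ has the BPBp if and only if $\NA(L_1(\mu),A)$ is dense, if and only if $\soc(A)$ is essential.
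\item[(3)] If $A$ is the corona of a $\sigma$-unital $C^*$-algebra, for instance the Calkin algebra, and $L_1(\mu)$ is separable, then $(L_1(\mu),A)$ has the BPBp.
\end{itemize}
Moreover, there are measures $\mu$ and $\nu$ such that $\NA(L_1(\mu),L_\infty(\nu))$ is not dense.
\end{theorem}

Items (1) and (3) are proved in section~\ref{sec:vN}, and item (2) in section~\ref{sec:sep}. For example, if $G$ is a countably infinite group, the theorem holds for operators from $L_1[0,1]$ into the von Neumann algebra of $G$, while even density fails for its reduced $C^*$-algebra. The commutative case of (2) answers the question from \cite{CKLM} for metrizable $K$. The last assertion is proved in section~\ref{sec:nonloc}. It shows that the hypothesis on $\nu$ in \cite{PS,CKLM} cannot simply be dropped. We do not obtain a characterization for arbitrary nonseparable $C^*$-algebras.

The main tool from operator algebras is the excision of pure states \cite{AAP}. For the positive result, it replaces the differentiation arguments of \cite{FP,PS,ACGM,CKLM}, through a lemma in the spirit of Popa's local quantization \cite{Popa}. For the negative result, we build a martingale which oscillates near a dense set of pure states. The oscillations do not commute, and we control them by keeping the mean of a resolvent bounded, a device similar to the barrier method of \cite{BSS}.

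\section{Some preliminary results}\label{sec:prelim}

A \emph{contraction} is an operator of norm at most one. The first lemma reduces the BPBp to an approximate statement about the constant function $1$ on a probability space. The reduction to a band follows \cite{CKLM}, and the iteration is standard.

\begin{lemma}\label{lem:iteration}
Let $Y$ be a Banach space and $\mu$ a measure. Suppose that the following holds for every probability $m=|f|\mu$ with $f\in S_{L_1(\mu)}$, every $0<t<1$ and every $\delta>0$: if $T:L_1(m)\to Y$ is a contraction with $\|T1\|>1-t^3$, then there are a contraction $S:L_1(m)\to Y$ and $g\in S_{L_1(m)}$ with
\[
\|S-T\|\leq4t,\qquad\|g-1\|\leq2t,\qquad\|Sg\|>1-\delta.
\]
Then $(L_1(\mu),Y)$ has the BPBp with $\eta(\eps)=(\eps/5)^3$.
\end{lemma}

\begin{proof}
The map $u\mapsto uf$ is an isometry from $L_1(m)$ onto the band generated by $f$, and $L_1(\mu)$ is the $\ell_1$-sum of this band and its complement. Leaving the operator unchanged on the complement, we see that the hypothesis holds with $L_1(\mu)$ and $f$ in place of $L_1(m)$ and $1$.

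Let $t_0=\eps/5$ and choose $t_n>0$ with $\sum_{n\geq1}t_n<\eps/20$. Starting from $T_0=T$ and $f_0=f$, we obtain contractions $T_n$ and unit vectors $f_n$ with
\[
\|T_nf_n\|>1-t_n^3,\qquad\|T_{n+1}-T_n\|\leq4t_n,\qquad\|f_{n+1}-f_n\|\leq2t_n.
\]
Their limits $S$ and $g$ have the required properties.
\end{proof}

We turn to the negative results. Call a contraction $T:L_1(\mu)\to Y$ \emph{obstructed} if $\|Sg\|<1$ for every $g\in S_{L_1(\mu)}$ and every contraction $S$ with $\|S-T\|\leq1/4$. An obstructed operator of norm one is not in the closure of $\NA(L_1(\mu),Y)$, because $\|S-T\|<1/8$ implies that $S/\|S\|$ is within $1/4$ of $T$.

Given such $S$ and $g$, and given $\phi\in B_{Y^*}$, the formula
\[
\sigma_\phi(E)=\int_E|g|\,d\mu-\re\phi\bigl(S(g\chi_E)\bigr)
\]
defines a positive measure of total mass $1-\re\phi(Sg)$. For fixed $E$, the number $\sigma_\phi(E)$ is a weak$^*$ continuous function of $\phi$. Moreover,
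\begin{equation}\label{eq:defect}
\sigma_\phi(E)\geq\sigma_\phi(J)\geq\frac34\int_J|g|\,d\mu-\bigl|\phi\bigl(T(g\chi_J)\bigr)\bigr|\qquad(J\subset E).
\end{equation}
We say that $\mu$ is \emph{not purely atomic} if some set of finite positive measure contains no atom.

\begin{lemma}\label{lem:sum}
Suppose that for every atomless probability $m$ and every $0<\theta<1$ there is an obstructed operator $L_1(m)\to Y$ of norm at least $\theta$. Then $\NA(L_1(\mu),Y)$ is not dense whenever $\mu$ is not purely atomic.
\end{lemma}

\begin{proof}
The space $L_1(\mu)$ is the $\ell_1$-sum of a band $X_0$ and of spaces $L_1(m_N)$, $N\geq2$, where each $m_N$ is an atomless probability. Let $T$ be zero on $X_0$ and an obstructed operator of norm at least $1-1/N$ on $L_1(m_N)$. Then $\|T\|=1$. If a contraction $S$ satisfies $\|Sg\|=\|g\|$, it does so for each component of $g$. Hence $T$ is obstructed.
\end{proof}

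Next, we collect what we need about a unital $C^*$-algebra $A$. We write $\re x=(x+x^*)/2$.
\begin{itemize}
\item[(F1)] If $\rho$ is a state, $0\leq e\leq1$ and $\rho(e)=1$, then $\rho(ex)=\rho(xe)=\rho(x)$ for all $x\in A$.
\item[(F2)] If $a=a^*$ and $\phi$ is a state, there is a pure state $\psi$ with $\psi(a)\leq\phi(a)$.
\item[(F3)] If $\|a\|>c>0$, there are a unitary $u$ and a state $\phi$ with $\re\phi(ua)>c$. The state may be chosen pure or, if $A$ is a von Neumann algebra, normal. Indeed, choose such a state with $\phi(a^*a)>c\|a\|$ and apply the Russo-Dye theorem to $a^*/\|a\|$.
\item[(F4)] (Excision, \cite[Proposition~2.2]{AAP}.) If $\psi$ is a pure state, $X\subset A$ is finite and $\gamma>0$, there is $e\in A$ with $0\leq e\leq1$, $\psi(e)=1$ and $\|e(x-\psi(x))e\|<\gamma$ for all $x\in X$.
\end{itemize}
All our perturbations come from the following lemma.

\begin{lemma}\label{lem:compress}
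Let $x\in B_A$, $0\leq e\leq1$ and $t>0$ satisfy $\|e(1-\re x)e\|\leq2t^2$. Then $y=1-(1-e)(1-x)(1-e)$ satisfies $\|y\|\leq1$ and $\|y-x\|\leq4t$.
\end{lemma}

\begin{proof}
Put $c=1-e$. Then $y=(1-c^2)+cxc$ is the compression of $\operatorname{diag}(1,x)$ by the isometric column with entries $(1-c^2)^{1/2}$ and $c$. So $\|y\|\leq1$. Both $(1-x)^*(1-x)$ and $(1-x)(1-x)^*$ are at most $2(1-\re x)$. Hence $\|(1-x)e\|\leq2t$ and $\|e(1-x)\|\leq2t$. Finally,
\begin{equation}\label{eq:diff}
y-x=e(1-x)+(1-e)(1-x)e.\qedhere
\end{equation}
\end{proof}

\section{The Bishop-Phelps-Bollob\'as property for von Neumann algebras}\label{sec:vN}

We prove the result in a form which also gives the positive half of the separable classification.

\begin{theorem}\label{thm:vN}
Let $\M$ be a von Neumann algebra, let $I$ be a norm closed, weak$^*$ dense two-sided ideal of $\M$, and let $Y$ be a closed subspace with $I\subset Y\subset\M$. Then $(L_1(\mu),Y)$ has the BPBp with $\eta(\eps)=(\eps/5)^3$ for every measure $\mu$. In particular, this holds for $Y=\M$.
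\end{theorem}

We first recall how the operators are represented. Let $(\Omega,m)$ be a probability space and let $\N=L_\infty(m)\,\overline{\otimes}\,\M$. The predual of $\N$ is the projective tensor product of $L_1(m)$ and $\M_*$ \cite[Section~IV.7]{Tak}. Therefore the slice maps
\[
T_zf=(f\otimes\mathrm{id})(z)\qquad(z\in\N,\ f\in L_1(m))
\]
define an isometry $z\mapsto T_z$ from $\N$ onto $\mathcal{L}(L_1(m),\M)$. We identify $\chi_B$ with the central projection $\chi_B\otimes1$. For a state $\rho$ of $\M$, the formula $\tilde\rho(z)=\rho(T_z1)$ defines a state of $\N$, which is normal if $\rho$ is normal.

The next lemma turns an estimate on average into a norm estimate on a corner of $\N$. That corner almost fills a projection of product form.

\begin{lemma}\label{lem:quant}
Let $0<t<1$, let $D\in\N$ be positive, and let $q_0\in\M$ be a projection. Suppose that a normal state $\phi$ of $\M$ satisfies $\phi(q_0)=1$ and $\tilde\phi(D)<t^3$. Then for every $\delta>0$ there are a state $\psi$ of $\M$, a projection $q\leq q_0$, a set $B$ with $m(B)\geq1-t$, and a projection $r\leq\chi_B\otimes q$ in $\N$ such that
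\[
\|rDr\|\leq2t^2\qquad\text{and}\qquad\tilde\psi(r)>m(B)-\delta.
\]
\end{lemma}

\begin{proof}
Fix $0<\gamma<1$ with $\tilde\phi(D)+2\gamma<t^3$ and $4\gamma<\delta t^4$. By the Kaplansky density theorem, there is an element $D_0=\sum_i\chi_{B_i}\otimes d_i$, where $(B_i)$ is a finite partition of $\Omega$ and $d_i\geq0$, such that $\tilde\phi((D-D_0)^2)<\gamma^2$. Then $\tilde\phi(D_0)\leq\tilde\phi(D)+\gamma$. Hence
\[
Z=D_0+\gamma^{-1}(D-D_0)^2\qquad\text{satisfies}\qquad\tilde\phi(Z)<t^3.
\]
Apply (F2) to $q_0(T_Z1)q_0$ in $q_0\M q_0$. We get a pure state $\psi$ of $q_0\M q_0$ which, extended by $\psi(a)=\psi(q_0aq_0)$, satisfies $\tilde\psi(Z)<t^3$. Thus
\begin{equation}\label{eq:psi}
\sum_im(B_i)\psi(d_i)<t^3,\qquad\tilde\psi\bigl((D-D_0)^2\bigr)<\gamma.
\end{equation}

Apply (F4) in $q_0\M q_0$ to the elements $q_0d_iq_0$, with tolerance $\gamma/4$. Let $q$ be the spectral projection of the resulting $e$ for $[1/2,1]$. Then $\psi(q)=1$, and $q=ew=we$ for some $w$ with $\|w\|\leq2$. Therefore
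\[
\|qd_iq-\psi(d_i)q\|\leq\gamma\qquad\text{for every }i.
\]
Let $\Lambda=\{i:\psi(d_i)\leq t^2\}$ and $B=\bigcup_{i\in\Lambda}B_i$. By \eqref{eq:psi}, $m(B)\geq1-t$. Put
\[
Q=\chi_B\otimes q,\qquad c=\sum_{i\in\Lambda}\psi(d_i)\,\chi_{B_i}\otimes q.
\]
Then $c$ is central in $Q\N Q$, $0\leq c\leq t^2Q$, and $\|QD_0Q-c\|\leq\gamma$.

Let $r$ be the spectral projection of $QDQ$ for $[0,2t^2]$, computed in $Q\N Q$. Clearly $\|rDr\|\leq2t^2$. The elements $QDQ$, $c$ and $r$ commute, and $QDQ-c\geq t^2$ on $Q-r$. Hence
\[
t^4(Q-r)\leq(QDQ-c)^2\leq2Q(D-D_0)^2Q+2\gamma^2.
\]
By (F1), $\tilde\psi(QzQ)=\tilde\psi(\chi_Bz)\leq\tilde\psi(z)$ for $z\geq0$, and $\tilde\psi(Q)=m(B)$. So \eqref{eq:psi} gives $m(B)-\tilde\psi(r)\leq4\gamma/t^4<\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vN}]
We verify the hypothesis of Lemma~\ref{lem:iteration}. Let $T:L_1(m)\to Y$ be a contraction with $\|T1\|>1-t^3$. By (F3), there are a unitary $u\in\M$ and a normal state $\phi$ with $\re\phi(uT1)>1-t^3$. Since $uY$ also contains $I$, we may assume that $u=1$.

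The projections of $I$ form an upward directed set with supremum $1$. Replacing $\phi$ by $\phi(q_0\,\cdot\,q_0)/\phi(q_0)$ for a large enough projection $q_0\in I$, we may also assume that $\phi(q_0)=1$.

Write $T=T_x$ with $\|x\|\leq1$. Given $\delta>0$, apply Lemma~\ref{lem:quant} to $D=1-\re x$, and put
\[
y=r+(1-r)x(1-r),\qquad S=T_y,\qquad g=\chi_B/m(B).
\]
Lemma~\ref{lem:compress}, with $e=r$, gives $\|S\|\leq1$ and $\|S-T\|\leq4t$. Also, $\|g-1\|=2(1-m(B))\leq2t$.

Since $r\leq1\otimes q$, formula \eqref{eq:diff} shows that $(1-q)(Sf-Tf)(1-q)=0$ for every $f$. Thus $Sf-Tf\in q\M+\M q\subset I$, and $S$ takes values in $Y$. Finally, $\re y\geq2r-1$, so
\[
\|Sg\|\geq\frac{\tilde\psi(\chi_B\re y)}{m(B)}\geq\frac{2\tilde\psi(r)-m(B)}{m(B)}>1-\frac{2\delta}{1-t}.
\]
As $\delta$ is arbitrary, the proof is complete.
\end{proof}

\begin{corollary}\label{cor:socle}
For every measure $\mu$, the pair $(L_1(\mu),Y)$ has the BPBp with $\eta(\eps)=(\eps/5)^3$ if $Y$ is a $C^*$-algebra with essential socle, or if $Y=L_\infty(\nu)$ with $\nu$ semifinite.
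\end{corollary}

\begin{proof}
In the first case, $Y$ lies between its socle, which is a $c_0$-sum of algebras $\mathcal{K}(H_j)$, and the multiplier algebra $\prod_j\mathcal{L}(H_j)$ of the socle. In the second case, take a maximal family of almost disjoint sets $\Omega_j$ of finite positive measure. Restriction embeds $Y$ isometrically into $\prod_jL_\infty(\nu|_{\Omega_j})$, and the image contains the $c_0$-sum. Theorem~\ref{thm:vN} applies in both cases.
\end{proof}

For commutative von Neumann algebras one can take $\eta(\eps)=\eps^2/2$ by \cite{ADLM}. In every other case the cubic order is the right one.

\begin{proposition}
Let $\M$ be a noncommutative von Neumann algebra and let $\dim L_1(\mu)\geq2$. If $(L_1(\mu),\M)$ has the BPBp with function $\eta$, then $\eta(\eps)\leq9\eps^3$ for $0<\eps<1/3$.
\end{proposition}

\begin{proof}
There is a nonzero partial isometry $v\in\M$ such that $p=v^*v$ is orthogonal to $vv^*$. Take $\theta\in(0,\pi/2)$ with $\sin\theta=3\eps$, and put $w=(\cos\theta)p+(\sin\theta)v$. Then $w^*w=p$.

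Write $L_1(\mu)=X_1\oplus_1X_2$ with nonzero bands $X_j$. Choose $f_j\in S_{X_j}$ and norm-one functionals $x_j^*$, vanishing on the other band, with $x_j^*(f_j)=1$. Define
\[
Tu=x_1^*(u)p+x_2^*(u)w,\qquad f=(1-\eps)f_1+\eps f_2.
\]
Then $\|T\|=1$ and $\|Tf\|\geq\|pTf\|=1-\eps(1-\cos\theta)\geq1-9\eps^3$.

Suppose that $\|S\|=\|g\|=\|Sg\|=1$, $\|S-T\|<\eps$ and $\|g-f\|<\eps$. Both components of $g$ are nonzero; let $u_1,u_2$ be their normalizations. In a suitable representation of $\M$ there is a unit vector $\xi$ such that $\zeta=(Sg)\xi$ has norm one. By strict convexity, $(Su_1)\xi=(Su_2)\xi=\zeta$. Hence both $\lambda_1p\xi$ and $\lambda_2w\xi$, where $\lambda_j=x_j^*(u_j)$, are within $\eps$ of $\zeta$. It follows that
\[
2\eps>\|(1-p)(\lambda_2w\xi-\lambda_1p\xi)\|=\sin\theta\,\|\lambda_2w\xi\|>3\eps(1-\eps),
\]
which is impossible for $\eps<1/3$.
\end{proof}

We close the section with ranges which need not be dual spaces. Farah and Hart \cite{FH} proved that the corona $A$ of a $\sigma$-unital $C^*$-algebra is \emph{countably degree-$1$ saturated}. We use only the following consequence. Consider countably many conditions $\|a+\sum_j\lambda_jy_j\|\in K$ on variables $y_j$, where the sums are finite, $a\in A$, $\lambda_j\in\mathbb{C}$ and $K\subset\mathbb{R}$ is compact. If every finite subsystem has a solution in $B_A$, then so does the whole system.

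\begin{proposition}
If $A$ is the corona of a $\sigma$-unital $C^*$-algebra and $L_1(\mu)$ is separable, then $(L_1(\mu),A)$ has the BPBp with $\eta(\eps)=(\eps/5)^3$.
\end{proposition}

\begin{proof}
Let $T:L_1(m)\to A$ be as in Lemma~\ref{lem:iteration}. By (F3), we may assume that $\re\psi(T1)>1-t^3$ for a pure state $\psi$. Then $B=\{\re T^*\psi\geq1-t^2\}$ has measure at least $1-t$.

Choose successively finer finite partitions $\Pi_0=\{B\},\Pi_1,\ldots$ of $B$ into sets of positive measure, whose step functions are dense in $L_1(m|_B)$. For $P\in\bigcup_n\Pi_n$, let $x_P=T\chi_P/m(P)$. Note that $\psi(1-\re x_P)\leq t^2$. We look for $y_P\in B_A$ such that
\[
\|y_B\|=1,\qquad\|y_P-x_P\|\leq4t,\qquad m(P)y_P=\sum_{P'\in\Pi_{n+1},\,P'\subset P}m(P')y_{P'}\quad(P\in\Pi_n).
\]
Given finitely many sets $P$, (F4) provides $e$ with $\psi(e)=1$ and $\|e(1-\re x_P)e\|\leq2t^2$ for all of them. Put $y_P=1-(1-e)(1-x_P)(1-e)$. These elements depend affinely on $x_P$ and satisfy $\psi(y_P)=1$. By Lemma~\ref{lem:compress}, they solve the corresponding finite subsystem.

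So the whole system has a solution. Define $S\chi_P=m(P)y_P$, and let $S=T$ on functions vanishing on $B$. Then $S$ and $g=\chi_B/m(B)$ are as required in Lemma~\ref{lem:iteration}.
\end{proof}

\section{The Bishop-Phelps-Bollob\'as property for separable $C^*$-algebras}\label{sec:sep}

This section contains the following classification.

\begin{theorem}\label{thm:sep}
Let $A$ be a separable $C^*$-algebra and let $\mu$ be a measure which is not purely atomic. The following are equivalent.
\begin{itemize}
\item[(1)] $\NA(L_1(\mu),A)$ is dense in $\mathcal{L}(L_1(\mu),A)$.
\item[(2)] $(L_1(\mu),A)$ has the BPBp.
\item[(3)] The socle of $A$ is essential.
\end{itemize}
\end{theorem}

Corollary~\ref{cor:socle} gives (3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) is clear. If (3) fails, the annihilator of $\soc(A)$ is a nonzero closed ideal containing no minimal projection. By Lemma~\ref{lem:sum}, it remains to prove the next result.

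\begin{theorem}\label{thm:obstructed}
Let $A$ be a separable $C^*$-algebra with a nonzero closed ideal $I$ which contains no minimal projection. For every atomless probability space $(\Omega,m)$ and every $0<\theta<1$, there is an obstructed operator $T:L_1(m)\to A$ with $\|T\|\geq\theta$.
\end{theorem}

Let $\tilde A$ be the unitization of $A$, to which all states are extended. Fix a sequence $(\psi_n)$ which is weak$^*$ dense in the set of those pure states of $A$ that do not vanish on $I$. Let $\pi$ be the direct sum of their GNS representations. It acts on a separable Hilbert space, and each $\psi_n$ is a vector state of $\pi$.

The proof needs two lemmas. The first is the only place where the absence of minimal projections is used.

\begin{lemma}\label{lem:h}
For each $n$ there are positive norm-one elements $h_l\in I$ such that $\pi(h_l)\to0$ strongly and
\[
\|h_l(x-\psi_n(x))h_l\|\longrightarrow0\qquad(x\in\tilde A).
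\]
\end{lemma}

\begin{proof}
Let $X\subset\tilde A$ be finite, let $\gamma>0$, and take $e$ from (F4) for $\psi_n$. Put $u(s)=\max\{2s-1,0\}$ and $v(s)=1/\max\{s,1/2\}$. The closure $C$ of $u(e)Iu(e)$ is a hereditary subalgebra of $A$ contained in $I$. It is nonzero, because $\psi_n(u(e)zu(e))=\psi_n(z)$ for $z\in I$.

Every $h\in C$ satisfies $h=ev(e)h=hv(e)e$. Hence
\[
\|h(x-\psi_n(x))h\|\leq4\gamma\qquad(x\in X,\ h\in B_C).
\]
The algebra $C$ is infinite dimensional, since otherwise it would contain a minimal projection of $A$. So it contains a sequence of mutually orthogonal positive elements of norm one. Such a sequence tends strongly to zero in every representation. Since $\tilde A$ and the space of $\pi$ are separable, a diagonal choice finishes the proof.
\end{proof}

Fix $L>(1-\theta)^{-1}$ and write $\E$ for integration with respect to $m$. A simple function $F:\Omega\to I$ is \emph{admissible} if $F(\omega)\geq0$ and $\|F(\omega)\|<1$ for all $\omega$, and the function $R=(1-F)^{-1}$ satisfies $\|\E R\|<L$. For such $F$ we put
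\[
M=(L-\E R)^{-1},\qquad\Theta_F(n,E)=\E\bigl[\chi_E\,\psi_n(FRMRF)\bigr]\qquad(E\subset\Omega\text{ measurable}).
\]
The second lemma describes one step of a martingale. It makes $F$ small, on a set $J$, at a state close to $\psi_n$. At the same time it hardly changes the numbers $\Theta_F$.

\begin{lemma}\label{lem:step}
Let $F$ be admissible, let $\Theta_F(n,E)<1/2$, and let $J\subset E$ be measurable. Let $(h_l)$ be given by Lemma~\ref{lem:h} for $n$, and choose states $\rho_l$ with $\rho_l(h_l)=1$. Put $q=1/(4\psi_n(R))$, a positive function on $\Omega$, and
\[
G_l=F+\bigl(q\chi_{E\setminus J}-\chi_J\bigr)Fh_l^2F.
\]
Then:
\begin{itemize}
\item[(a)] $G_l$ is admissible for large $l$;
\item[(b)] $\Theta_{G_l}(n',E')\to\Theta_F(n',E')$ for every $n'$ and every $E'$;
\item[(c)] $\rho_l\to\psi_n$ weak$^*$, and $\rho_l(G_l(\omega))\leq1/3$ for all $\omega\in J$ when $l$ is large.
\end{itemize}
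\end{lemma}

\begin{proof}
All functions involved take finitely many values, so limits in $l$ are uniform in $\omega$. Note that $\|h_lxh_l\|\to\psi_n(x)$ for $x\geq0$. Also $q\leq1/4$, because $R\geq1$.

(a) On $J$ we have $0\leq G_l\leq F$, since $Fh_l^2F\leq F^2\leq F$. So $R_l:=(1-G_l)^{-1}\leq R$ there. On $E\setminus J$ we have $G_l\geq0$ and, with $w=R^{1/2}Fh_l$,
\[
1-G_l=R^{-1/2}(1-qww^*)R^{-1/2}.
\]
Now $\|w\|^2=\|h_lFRFh_l\|\to\psi_n(FRF)\leq\psi_n(R)$. Thus $q\|w\|^2\leq1/2$ for large $l$. Then $\|G_l(\omega)\|<1$ and $(1-qww^*)^{-1}\leq1+2qww^*\leq2$. Altogether, on all of $\Omega$,
\[
R_l\leq2R\qquad\text{and}\qquad R_l\leq R+\chi_E\,RFh_l^2FR.
\]
Let $b_l=\E[\chi_ERFh_l^2FR]$. Then
\[
\|M^{1/2}b_lM^{1/2}\|\leq\E\bigl[\chi_E\|h_lFRMRFh_l\|\bigr]\longrightarrow\Theta_F(n,E)<\tfrac12.
\]
Therefore $L-\E R_l\geq M^{-1}-b_l\geq\frac12M^{-1}$ for large $l$. So $G_l$ is admissible, and $M_l=(L-\E R_l)^{-1}$ satisfies $\|M_l\|\leq2\|M\|$.

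(b) For every $\omega$, $\pi(G_l(\omega))\to\pi(F(\omega))$ strongly. The inverses $R_l$ and $M_l$ are bounded uniformly in $l$. The resolvent identity then gives $\pi(R_l(\omega))\to\pi(R(\omega))$ and $\pi(M_l)\to\pi(M)$ strongly. Multiplication is strongly continuous on bounded sets and $\psi_{n'}$ is a vector state of $\pi$, so (b) follows.

(c) By (F1), $\rho_l(x)=\rho_l(h_lxh_l)\to\psi_n(x)$ for every $x$. In the same way, $\rho_l(Fh_l^2F)=\rho_l((h_lFh_l)^2)\to\psi_n(F)^2$. Hence, on $J$, we get $\rho_l(G_l)\to\psi_n(F)-\psi_n(F)^2\leq1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstructed}]
\emph{The martingale.} Fix a sequence $(n_k)_{k\geq0}$ in which every positive integer occurs infinitely often, and a metric $d$ for the weak$^*$ topology of $B_{A^*}$. Let $F_0$ be a constant function whose value is a positive element of $I$ of norm $\theta$. It is admissible. We construct admissible functions $F_k$ and finite partitions $\mathcal{E}_n$ of $\Omega$ such that
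\begin{equation}\label{eq:inv}
\Theta_{F_k}(n,E)<\tfrac12\qquad\bigl(n\in\{n_0,\ldots,n_k\},\ E\in\mathcal{E}_n\bigr).
\end{equation}

Suppose that $F_k$ is given and that \eqref{eq:inv} holds for $n\in\{n_0,\ldots,n_{k-1}\}$. If $n_k$ occurs for the first time, choose $\mathcal{E}_{n_k}$ so that \eqref{eq:inv} also holds for $n_k$. This is possible because $m$ is atomless. Select $E_k\in\mathcal{E}_{n_k}$, running cyclically through this partition at the successive occurrences of $n_k$.

Let $\F_k$ be the finite algebra generated by $\mathcal{E}_{n_0},\ldots,\mathcal{E}_{n_k}$ and by the sets $J_0,\ldots,J_{k-1}$ chosen earlier. Inductively, $F_k$ is $\F_k$-measurable. Put
\[
R_k=(1-F_k)^{-1},\qquad p_k=\frac1{1+4\psi_{n_k}(R_k)}.
\]
Using again that $m$ is atomless, choose $J_k\subset E_k$ with $\E[\chi_{J_k}\mid\F_k]=p_k\chi_{E_k}$. Apply Lemma~\ref{lem:step} to $F_k$, $n_k$, $E_k$ and $J_k$, and let $F_{k+1}=G_l$ and $\tau_k=\rho_l$. We take $l$ so large that $F_{k+1}$ is admissible, the finitely many inequalities \eqref{eq:inv} remain true for $F_{k+1}$, and
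\begin{equation}\label{eq:tau}
d(\tau_k,\psi_{n_k})<2^{-k},\qquad\tau_k(F_{k+1})\leq\tfrac13\ \text{ on }J_k.
\end{equation}
This completes the construction.

The function $q$ of Lemma~\ref{lem:step} equals $p_k/(1-p_k)$. Hence $\E[F_{k+1}\mid\F_k]=F_k$. For $u\in L_1(m)$, write $u_k=\E[u\mid\F_k]$, and let $u_\infty$ be the $L_1$-limit of $(u_k)$. For $j\geq k$ we have $\E[uF_j]-\E[uF_k]=\E[(u_j-u_k)F_j]$. Therefore $Tu=\lim_k\E[uF_k]$ defines a contraction from $L_1(m)$ into $I$, and
\begin{equation}\label{eq:approx}
\|Tu-\E[uF_k]\|\leq\|u_\infty-u_k\|_1.
\end{equation}
Also, $\|T\|\geq\|T1\|=\theta$.

\emph{A lower bound for the probabilities $p_k$.} The inverse is operator convex, so for each $n$ the sequence $(\psi_n(R_k))_k$ is a nonnegative submartingale. Its means are at most $L$ by admissibility. By Doob's maximal inequality, for every $C>0$ the set $N_n=\{\sup_k\psi_n(R_k)>C\}$ has measure at most $L/C$. Moreover,
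\begin{equation}\label{eq:p}
p_k\geq\frac1{1+4C}\quad\text{outside }N_n,\ \text{ whenever }n_k=n.
\end{equation}
The important point is that these bounds do not depend on $n$.

\emph{The operator $T$ is obstructed.} Let $S:L_1(m)\to A$ be a contraction with $\|S-T\|\leq1/4$. Let $g\in S_{L_1(m)}$ and $a=Sg$. Choose $C$ so large that $\int_N|g|\,dm\leq1/2$ whenever $m(N)\leq L/C$.

Fix $n$ and $E\in\mathcal{E}_n$, and let $k$ tend to infinity through the indices with $n_k=n$ and $E_k=E$. Consider the functionals $\phi=\psi_n(a^*\,\cdot\,)$ and $\phi_k=\tau_k(a^*\,\cdot\,)$ in $B_{A^*}$. By \eqref{eq:tau}, $\phi_k\to\phi$ weak$^*$, and on $J_k$
\[
|\phi_k(F_{k+1})|\leq\tau_k(F_{k+1}^2)^{1/2}\leq\tau_k(F_{k+1})^{1/2}\leq3^{-1/2}.
\]
Since $J_k\in\F_{k+1}$, \eqref{eq:approx} gives
\[
\|T(g\chi_{J_k})-\E[g\chi_{J_k}F_{k+1}]\|\leq\|g_\infty-g_{k+1}\|_1\longrightarrow0.
\]
Now $\frac34-3^{-1/2}>\frac16$, so \eqref{eq:defect} yields
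\[
\sigma_{\phi_k}(E)\geq\frac16\int_{J_k}|g|\,dm-o(1).
\]
The functions $\chi_{J_k}-p_k\chi_{E_k}$ are uniformly bounded martingale differences. They are orthogonal in $L_2(m)$, and hence weak$^*$ null in $L_\infty(m)$. So $\int_{J_k}|g|\,dm=\int_Ep_k|g|\,dm+o(1)$. Passing to the limit and using \eqref{eq:p}, we get
\[
\sigma_\phi(E)\geq\frac1{6(1+4C)}\int_{E\setminus N_n}|g|\,dm.
\]
Summing over $E\in\mathcal{E}_n$ gives
\[
1-\psi_n(a^*a)=\sigma_\phi(\Omega)\geq\frac1{12(1+4C)}.
\]
By density, the same estimate holds for every pure state which does not vanish on $I$. If a pure state $\psi$ vanishes on $I$, then
\[
\psi(a^*a)=\psi\bigl((a-Tg)^*(a-Tg)\bigr)\leq\tfrac1{16}.
\]
Taking the supremum over all pure states, we conclude that $\|Sg\|<1$.
\end{proof}

\begin{corollary}
Let $\mu$ be a measure which is not purely atomic.
\begin{itemize}
\item[(1)] For a compact metrizable space $K$, the pair $(L_1(\mu),C(K))$ has the BPBp if and only if $\NA(L_1(\mu),C(K))$ is dense, if and only if the isolated points of $K$ are dense.
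\item[(2)] For a simple separable $C^*$-algebra $A$, the set $\NA(L_1(\mu),A)$ is dense if and only if $A$ is the algebra of compact operators on a Hilbert space. In particular, density fails for the CAR algebra, the Cuntz algebras and the irrational rotation algebras.
\item[(3)] For a countably infinite discrete group $G$, the set $\NA(L_1(\mu),C_r^*(G))$ is not dense.
\end{itemize}
\end{corollary}

\begin{proof}
The minimal projections of $C(K)$ correspond to the isolated points of $K$. A simple algebra with nonzero socle equals its socle. A minimal projection of $C_r^*(G)$ would be minimal in the von Neumann algebra of $G$, which has none when $G$ is infinite.
\end{proof}

\section{A counterexample for $(L_1(\mu),L_\infty(\nu))$}\label{sec:nonloc}

By Corollary~\ref{cor:socle}, localizability of $\nu$ can be relaxed to semifiniteness. A scalar version of the preceding martingale shows that some hypothesis is needed.

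\begin{theorem}
There are a probability $\mu$ and a measure $\nu$ such that $\NA(L_1(\mu),L_\infty(\nu))$ is not dense in $\mathcal{L}(L_1(\mu),L_\infty(\nu))$.
\end{theorem}

\begin{proof}
\emph{The measures.} Let $\Gamma$ be an uncountable set and let $\mathcal{T}$ be the tree of finite sequences in $\Gamma$. For a countable set $C\subset\Gamma$ and $t\in\mathcal{T}$, let $t_C$ be the longest initial segment of $t$ with entries in $C$. A function $u$ on $\mathcal{T}$ is \emph{$C$-determined} if $u(t)=u(t_C)$ for all $t$. This property persists when $C$ is enlarged. Hence the sets whose characteristic function is $C$-determined for some countable $C$ form a $\sigma$-algebra.

Let $\nu$ be the counting measure on this $\sigma$-algebra. Each map $t\mapsto t_C$ has countable range, and only the empty set is null. So $L_\infty(\nu)$ consists of the bounded functions which are $C$-determined for some countable $C$, with the supremum norm.

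Let $\mu$ be the product of Lebesgue measures on $[0,1]$, with coordinates $\omega_l$ ($l\geq1$) and $x_t$ ($t\in\mathcal{T}$). For each $l$, split $\Gamma$ into uncountable sets $\Gamma_{l,i}$, $1\leq i\leq2^l$, and let $E_{l,i}=\{(i-1)2^{-l}\leq\omega_l<i2^{-l}\}$.

\emph{The operator.} We define functions $0\leq F_t<1$, starting from $F_\emptyset=1/2$. Let $s=t^\frown\alpha$ have length $l$, with $\alpha\in\Gamma_{l,i}$. Put $E_s=E_{l,i}$, $J_s=E_s\cap\{x_s<(1-F_t)/2\}$, and
\[
F_s=\begin{cases}0&\text{on }J_s,\\ 2F_t/(1+F_t)&\text{on }E_s\setminus J_s,\\ F_t&\text{outside }E_s.\end{cases}
\]
The function $F_t$ does not depend on $x_s$, and $\int F_s\,dx_s=F_t$. Define $(Tg)(t)=\int gF_t\,d\mu$.

Each $g\in L_1(\mu)$ depends on countably many coordinates. So there is a countable $C$ such that $g$ does not depend on $x_s$ when $s\neq s_C$. Integrating out these coordinates one at a time, beginning with the longest node, we get $(Tg)(t)=(Tg)(t_C)$. Thus $T$ is a contraction into $L_\infty(\nu)$. The iterates of $1/2$ under $u\mapsto2u/(1+u)$ tend to $1$, and each of them is taken by some $F_t$ on a set of positive measure. Hence $\|T\|=1$.

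We also have $(1-F_s)^{-1}\leq(1+\chi_{E_s})(1-F_t)^{-1}$. By independence,
\begin{equation}\label{eq:tree}
\int(1-F_t)^{-1}\,d\mu\leq2\prod_{l\geq1}(1+2^{-l})<\infty\qquad(t\in\mathcal{T}).
\end{equation}

\emph{The operator $T$ is obstructed.} Let $S$ be a contraction with $\|S-T\|\leq1/4$, and let $g\in S_{L_1(\mu)}$. By \eqref{eq:tree} and Markov's inequality,
\[
c=\inf_t\int|g|(1-F_t)\,d\mu>0.
\]
Fix $t$ of length $l-1$, a scalar $\lambda$ of modulus one, and a set $E=E_{l,i}$. Choose a countable $C$ as above for $g$, so large that $S(g\chi_E)$ is $C$-determined. Take $\alpha\in\Gamma_{l,i}\setminus C$ and put $s=t^\frown\alpha$. Then $s_C=t_C$, and $g$ does not depend on $x_s$. Moreover, $T(g\chi_{J_s})(s)=0$. Writing $\delta_t$ for evaluation at $t$, we obtain from \eqref{eq:defect} that
\[
\sigma_{\lambda\delta_t}(E)=\sigma_{\lambda\delta_s}(E)\geq\frac34\int_{J_s}|g|\,d\mu=\frac38\int_E|g|(1-F_t)\,d\mu.
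\]
Summing over $i$ gives $\re\lambda(Sg)(t)\leq1-3c/8$ for all $t$ and $\lambda$. Therefore $\|Sg\|<1$.
\end{proof}

It would be interesting to know whether, for an arbitrary $C^*$-algebra $A$ and an arbitrary measure $\mu$, the density of $\NA(L_1(\mu),A)$ implies the BPBp.

\end{document}
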